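# Counting sparse strongly-connected digraphs with two random surjections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the asymptotic formula of Pittel, and of Pérez-Giménez and Wormald, for the number of strongly connected digraphs with $n$ labelled vertices and $m$ arcs, where $m-n\to\infty$ and $m=O(n)$. The relative error is $O(1/(m-n))$ throughout this range, as Pittel anticipated. We view the tails and the heads of the arcs as two independent random surjections. The expected number of small sink components is then bounded by products of two one-dimensional probabilities. Loops and multiple arcs are removed at the end by an exact identity.

## 0. Introduction

Bender, Canfield and McKay [2] found the asymptotic number of connected graphs with given numbers of vertices and edges. Pittel and Wormald [13] rederived their formula by locating the connected graphs among those of minimum degree at least 2.

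The directed problem goes back to Wright [14]. Let $g(n,m)$ count the strongly connected digraphs on $[n]$ with $m$ arcs; loops and repeated arcs are forbidden, and opposite arcs are allowed. Wright treated a fixed excess $r:=m-n$. For later work by generating functions, see Dovgal et al. [5].

The case $r\to\infty$ was taken up in two independent papers of 2010. Pérez-Giménez and Wormald [8] obtained the leading term for $m=O(n\ln n)$, without a rate of convergence. They used McKay's formula for prescribed degrees, an exploration algorithm and a reduction to a directed kernel, with separate arguments for different densities. They also noted that the case of $m/n$ bounded and bounded away from 1 can be deduced from work of Cooper and Frieze [4].

Pittel [9] stated a formula for $m=O(n)$ with relative error $O(r^{-1}\ln^2r+r^{\varepsilon}n^{-1/2+\gamma})$, and suggested that the true order is $1/r$. His argument averages a McKay-type formula over the degree sequences, and bounds the number of sink-sets by a delicate optimization in several variables. The journal version [10], as quoted in [11], assumes $r\gg n^{2/3}$ and has error $O(n^2r^{-3}+n^{-1}\ln^6n)$.

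We prove the formula in the whole range of [9], with a smaller remainder. Let $\lambda>0$ solve $\lambda e^\lambda/(e^\lambda-1)=m/n$, and let $Y$ be a Poisson$(\lambda)$ variable conditioned to be positive.

**Main Theorem.** *Fix $K>1$. Uniformly for $m\le Kn$, as $r=m-n\to\infty$,*

$$
\begin{aligned}
g(n,m)={}&\frac{m!}{2\pi n\operatorname{Var}[Y]}\,\frac{(e^\lambda-1)^{2n}}{\lambda^{2m}}\;
\frac{\left(1-\dfrac{\lambda}{e^\lambda-1}\right)^2}{1-\dfrac{\lambda}{e^\lambda(e^\lambda-1)}}\\
&\times\exp\left(-\lambda(1-e^{-\lambda})-\frac{\lambda^2}{2}\right)\bigl(1+O(r^{-1})\bigr).
\end{aligned}\tag{1}
$$

*If in addition $r=O(n^{1/2})$, then*

$$
g(n,m)=\frac{m!}{6\pi n}\left(\frac{en}{2r}\right)^{2r}e^{r^2/(3n)}\bigl(1+O(r^{-1})\bigr).\tag{2}
$$

**Note.** The leading factor printed in [9] is incorrect, and (1) is the corrected statement. The exponent there has $m/n$ in place of $\lambda(1-e^{-\lambda})$, so the printed expression must be multiplied by

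$$\exp\left(\frac{\lambda(2-e^{-\lambda})}{e^\lambda-1}\right).$$

The reason is that the last step of [9] excludes the loops at vertices of in- or out-degree 1 a second time. Exactly this factor appears in Pittel's journal formula (see [11, Section 1]), and (1) also agrees with the loop-free formula of [8]. Likewise, (2) corrects the special case printed in [9].

We keep the outline common to [8] and [9]: once all degrees are positive, the only likely obstruction to strong connectivity is a cycle with no exit or no entrance. The simplification has three sources.

- A telescoping product replaces the analysis of isolated cycles in [9, Section 2].
- Independence of tails and heads reduces the optimization in [9, Section 3] to one Chernoff bound, at the fixed point $4/3$, for all set sizes and densities.
- Loops and repeated arcs do not affect strong connectivity, so they can be removed exactly. We need no formula for digraphs with prescribed degrees, and no concentration of degree sequences.

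Section 1 introduces the model and a standard local limit estimate. Section 2 shows that obstructions other than cycles are negligible, and Section 3 handles the cycles. Section 4 passes from multi-digraphs to digraphs. The proofs use no result from the cited papers.

## 1. Enumerating the arc sequences with positive in/out-degrees

Throughout, $m\le Kn$ and $r$ is large. Implied constants depend only on $K$ unless stated otherwise. Write $(x)_a=x(x-1)\cdots(x-a+1)$, and put

$$f(x)=e^x-1,\qquad \rho=\frac{\lambda}{f(\lambda)},\qquad \sigma=\rho e^{-\lambda}.$$

The function $x/(1-e^{-x})$ equals 1 at $0$, exceeds $x$, and has a positive continuous derivative on $[0,\infty)$. Hence

$$\lambda\le K,\qquad \lambda=\Theta(r/n),\qquad \partial\lambda/\partial m=\Theta(1/n).\tag{1.1}$$

Both $1-\rho$ and $1-\sigma$ are $\Theta(\lambda)$. Since $\mathrm E[Y]=m/n=\rho e^\lambda=\lambda+\rho$ and $\mathrm E[Y(Y-1)]=\lambda m/n$, we have $n\operatorname{Var}[Y]=m(1-\rho)$.

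We use the directed version, from [9], of Chvátal's sequence model [3]. Two maps $t,h:[m]\to[n]$ define a multi-digraph on $[n]$ with the labelled arcs $t(\alpha)\to h(\alpha)$, $\alpha\in[m]$. Let $s(m)$ be the number of pairs $(t,h)$ for which it is strongly connected. In such a pair both maps are onto.

Accordingly, let $t$ and $h$ be *independent uniformly random surjections*, and let $D$ be the resulting multi-digraph. Then

$$s(m)=\bigl(m!\,[x^m]f(x)^n\bigr)^2\;\mathrm P(D\text{ is strongly connected}).\tag{1.2}$$

We need a local limit estimate of a classical kind; compare [12].

**Lemma 1.1.** *Let $W$ be a finite sum of independent nonnegative integer variables $\xi_\ell$ with $\mathrm E[\xi_\ell^4]\le Bp_\ell$, where $p_\ell:=\mathrm P(\xi_\ell=0)\mathrm P(\xi_\ell=1)$. Suppose $V:=\operatorname{Var}[W]>0$. Then $V=\Theta(\mathrm E[W])$ and, for every integer $j$,*

$$\sqrt{2\pi V}\;\mathrm P(W=j)=1+O\left(\min\left\{1,\frac{1+(j-\mathrm E[W])^2}{V}\right\}\right).$$

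*The constants depend only on $B$.*

**Proof of Lemma 1.1.** The mean and the variance of $\xi_\ell$ both lie in $[p_\ell,Bp_\ell]$, which gives the first claim. If $\xi'_\ell$ is an independent copy of $\xi_\ell$, then

$$|\mathrm E[e^{iu\xi_\ell}]|^2=\mathrm E[\cos u(\xi_\ell-\xi_\ell')]\le 1-2p_\ell(1-\cos u).$$

So $\varphi(u):=\mathrm E[e^{iu(W-j)}]$ satisfies $|\varphi(u)|\le e^{-cVu^2}$ on $[-\pi,\pi]$, with $c=c(B)>0$. Therefore

$$\mathrm P(W=j)=\frac1{2\pi}\int_{-\pi}^{\pi}\operatorname{Re}\varphi(u)\,du=O(V^{-1/2}).$$

For the other bound we may assume that $V$ is large. Put $d=\mathrm E[W]-j$. For $|u|\le V^{-1/4}$, Taylor's formula gives

$$\varphi(u)=\exp\bigl(-Vu^2/2+i(du-\kappa u^3)+O(Vu^4)\bigr),$$

where $\kappa=O(V)$ is real. Thus

$$\operatorname{Re}\varphi(u)=e^{-Vu^2/2}\bigl(1+O(d^2u^2+V^2u^6+Vu^4)\bigr).$$

Integration gives the claim, since $|u|>V^{-1/4}$ contributes only $O(e^{-c\sqrt V})$. ∎

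We apply this to two sums. Let $X_1,\dots,X_n$ be independent copies of $Y-1$. Let $G_1,\dots,G_n$ be independent geometric variables with

$$\mathrm P(G_i=j)=(1-q_i)q_i^{\,j}\quad(j\ge0),\qquad q_i:=\frac{i\lambda}{m}=\frac in(1-e^{-\lambda}).$$

Set $S_\nu=X_1+\dots+X_\nu$ and $T_\nu=G_1+\dots+G_\nu$. The hypothesis of Lemma 1.1 holds with $B=B(K)$: the fourth moment and $p_i$ are both $\Theta(\lambda)$ for $X_i$, and both $\Theta(q_i)$ for $G_i$.

Clearly $\mathrm E[S_n]=r$. Also, comparing a sum with the integral of a bounded increasing function,

$$\mathrm E[T_n]=\sum_{i=1}^n\frac{\lambda i}{m-\lambda i}=\int_0^n\frac{\lambda x\,dx}{m-\lambda x}+O(1)=r+O(1).$$

By the definition of $Y$,

$$[x^{\nu+k}]f(x)^\nu=\frac{f(\lambda)^\nu}{\lambda^{\nu+k}}\,\mathrm P(S_\nu=k).\tag{1.3}$$

In particular, Lemma 1.1 gives

$$[x^m]f(x)^n=\frac{f(\lambda)^n}{\lambda^m}\cdot\frac{1+O(r^{-1})}{\sqrt{2\pi m(1-\rho)}}.\tag{1.4}$$

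The sums $S_\nu$ describe preimages under a random surjection, and the sums $T_\nu$ describe images. The latter is the classical coupon collector's description. Amri and Chassaing [1] use the conditioned collector to count accessible automata.

**Lemma 1.2.** *For $1\le\nu\le n/2$ and $0\le k\le r$,*

$$\mathrm P\bigl(|t^{-1}([\nu])|=\nu+k\bigr)=O\bigl(\mathrm P(S_\nu=k)\bigr),\qquad
\mathrm P\bigl(|h([\nu+k])|=\nu\bigr)=O\bigl(\mathrm P(T_\nu\ge k)\bigr).$$

**Proof of Lemma 1.2.** Let $Z$ stand for $S$ or $T$. Then $\mathrm E[Z_n]=r+O(1)$ and $\mathrm E[Z_n-Z_\nu]\ge\mathrm E[Z_n]/2$. So, by Lemma 1.1, uniformly in $j$,

$$\mathrm P(Z_\nu=j\mid Z_n=r)=\mathrm P(Z_\nu=j)\,\frac{\mathrm P(Z_n-Z_\nu=r-j)}{\mathrm P(Z_n=r)}=O\bigl(\mathrm P(Z_\nu=j)\bigr).\tag{1.5}$$

There are $m!/\prod_i d_i!$ surjections with preimage sizes $d_1,\dots,d_n$. Hence $(|t^{-1}(i)|-1)_i$ is distributed as $(X_i)_i$ given $S_n=r$, and (1.5) yields the first bound.

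Now read $h$ as a word from left to right. Let $\gamma_i$ count the repetitions that occur while exactly $i$ distinct letters have been seen. Each vector $(\gamma_i)_i$ with sum $r$ arises from $n!\prod_i i^{\gamma_i}$ surjections. Hence $(\gamma_i)_i$ is distributed as $(G_i)_i$ given $T_n=r$. If $|h([\nu+k])|=\nu$, then $\gamma_1+\dots+\gamma_\nu\ge k$. Summing (1.5) over $j\ge k$ yields the second bound. ∎

## 2. Bounding the contribution of sink components other than cycles

Call a directed cycle, possibly a loop, a *sink-cycle* if all its vertices have out-degree 1. Call it a *source-cycle* if they all have in-degree 1. Let $\mathcal N$ be the event that $D$ has no cycle of either kind. Since $m>n$, strong connectivity implies $\mathcal N$.

The next lemma is a variant of the familiar arc-by-arc proof of Cayley's formula for forests.

**Lemma 2.1.** *Take $\mu\ge1$ arcs with exactly $\nu$ distinct tails, and suppose that each of these $\nu$ vertices is also the head of one of the arcs. Other heads are allowed. Permute the $\mu$ heads uniformly at random. Then the probability of creating no sink-cycle is at most $2(\mu-\nu)/\mu$.*

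**Proof of Lemma 2.1.** The number $L$ of vertices of out-degree 1 is at least $2\nu-\mu$. Reveal the heads of their arcs one at a time.

Suppose $i$ heads are known, and the arc out of $v$ is next. Take a longest path of revealed arcs ending at $v$, and let $u$ be its first vertex; possibly $u=v$. No revealed arc enters $u$. Indeed, an arc from outside the path would extend it, and every revealed arc out of a vertex of the path belongs to the path.

So $u$ is among the $\mu-i$ unused heads, and the next arc closes a sink-cycle with probability at least $1/(\mu-i)$. The probability that this never happens is at most

$$\prod_{i=0}^{L-1}\left(1-\frac1{\mu-i}\right)=\frac{\mu-L}{\mu}\le\frac{2(\mu-\nu)}{\mu}.\qquad∎$$

**Theorem 2.2.** *The probability $P^*$ that $\mathcal N$ holds but $D$ is not strongly connected is $O(n^{-1})$.*

**Proof of Theorem 2.2.** On this event $D$ has a strong component that no arc leaves, and a different one that no arc enters. One of them has at most $n/2$ vertices. Exchanging $t$ and $h$ preserves the distribution and the event $\mathcal N$. So, at the cost of a factor 2, we may assume that the small component $A$ is of the first kind.

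Let $U\subseteq[m]$ be the set of its arcs. Then

$$t^{-1}(A)=U,\qquad h(U)=A.\tag{2.1}$$

Write $|A|=\nu$ and $|U|=\mu=\nu+k$. Here $k\le r$ because $t$ is onto, and $k\ge1$ because $A$ is not a sink-cycle.

The first condition in (2.1) involves only $t$, and the second only $h$. By independence and symmetry, the expected number of pairs $(A,U)$ of these sizes satisfying (2.1) is

$$\binom m\mu\mathrm P\bigl(t^{-1}([\nu])=[\mu]\bigr)\cdot\binom n\nu\mathrm P\bigl(h([\mu])=[\nu]\bigr)
=\mathrm P\bigl(|t^{-1}([\nu])|=\mu\bigr)\,\mathrm P\bigl(|h([\mu])|=\nu\bigr).$$

Next, fix $(A,U)$ and condition on $t$ and on (2.1). The law of $h$ is unchanged if we independently permute the heads within $U$ and within $U^c$. The sets of tails of these two groups of arcs are $A$ and $A^c$. Moreover $h(U)=A$, and $h(U^c)\supseteq A^c$ because $h$ is onto. So Lemma 2.1 applies to both groups, and the conditional probability of $\mathcal N$ is at most

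$$\frac{2k}{\mu}\cdot\frac{2(r-k)}{m-\mu}\le\frac{8r}{n}\cdot\frac k\nu .$$

For $z>1$ and $k\ge1$ we have $\mathrm P(T_\nu\ge k)\le z^{-k}\mathrm E[T_\nu z^{T_\nu}]$. Hence, by Lemma 1.2 and (1.1),

$$
\begin{aligned}
P^*&=O(\lambda)\sum_{1\le\nu\le n/2}\ \sum_{k\ge1}\frac k\nu\,\mathrm P(S_\nu=k)\,\mathrm P(T_\nu\ge k)\\
&=O(\lambda)\sum_{1\le\nu\le n/2}\frac1\nu\,\mathrm E[S_\nu z^{-S_\nu}]\;\mathrm E[T_\nu z^{T_\nu}].
\end{aligned}\tag{2.2}
$$

Take $z=4/3$. The function $e^{-x/2}f(x)/x=\sinh(x/2)/(x/2)$ increases for $x>0$, so

$$\mathrm E[z^{-X_1}]=\frac{zf(\lambda/z)}{f(\lambda)}\le e^{-\lambda/8}.$$

Consequently

$$\mathrm E[S_\nu z^{-S_\nu}]\le\nu\,\mathrm E[X_1]\,e^{-\lambda(\nu-1)/8}=O\bigl(\lambda\nu\,e^{-\lambda\nu/8}\bigr).\tag{2.3}$$

For $i\le n/2$,

$$\frac{q_i}{1-zq_i}\le\frac in\cdot\frac{3(e^\lambda-1)}{e^\lambda+2}\le\frac{9\lambda i}{8n},$$

because $3(e^x-1)/(e^x+2)$ has derivative $9e^x/(e^x+2)^2\le9/8$. Therefore

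$$b:=\sum_{i\le\nu}\frac{q_i}{1-zq_i}\le\frac{9\lambda\nu(\nu+1)}{16n}\le\frac{9\lambda(\nu+1)}{32}.$$

Since $\mathrm E[z^{G_i}]=\frac{1-q_i}{1-zq_i}=1+\frac{(z-1)q_i}{1-zq_i}$, we obtain

$$\mathrm E[T_\nu z^{T_\nu}]=zb\,\mathrm E[z^{T_\nu}]\le zb\,e^{b/3}=O\left(\frac{\lambda\nu^2}{n}\,e^{3\lambda\nu/32}\right).\tag{2.4}$$

Substituting (2.3) and (2.4) into (2.2) gives

$$P^*=O\left(\frac{\lambda^3}{n}\sum_{\nu\ge1}\nu^2e^{-\lambda\nu/32}\right)=O(n^{-1}).\qquad∎$$

## 3. Counting the arc sequences without sink/source-cycles

The following exact formula is Pittel's [9, (4.13)]. We derive it by direct inclusion–exclusion.

**Lemma 3.1.**

$$\mathrm P(\mathcal N)=1-\frac mn+\sum_{a=1}^n\frac{(n)_a}{(m)_a}\,Q_a^2,\qquad Q_a:=\frac{[x^{m-a}]f(x)^{n-a+1}}{[x^m]f(x)^n}.\tag{3.1}$$

**Proof of Lemma 3.1.** A cycle that meets a sink-cycle or a source-cycle must coincide with it, so these cycles are pairwise disjoint. We count the triples $(t,h,\mathcal F)$ with sign $(-1)^{|\mathcal F|}$, where $\mathcal F$ is any set of such cycles.

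Suppose $\mathcal F$ covers $a$ vertices. Choose these vertices in $\binom na$ ways, then the permutation of them defined by $\mathcal F$, and then the labels of its arcs in $(m)_a$ ways.

The remaining tails and heads form two words of length $m-a$. We count them by an exponential generating function in $x$ and $y$. A vertex outside $\mathcal F$ occurs in both words and contributes $f(x)f(y)$. A cycle of length $\ell$ in $\mathcal F$ is entirely absent from at least one word and contributes $e^{\ell x}+e^{\ell y}-1$.

By the exponential formula, the signed sum over the permutations is $a!\,[z^a]H$, where

$$
\begin{aligned}
H(x,y,z)&:=\exp\Bigl(-\sum_{\ell\ge1}\frac{z^\ell}{\ell}(e^{\ell x}+e^{\ell y}-1)\Bigr)\\
&=\frac{(1-ze^x)(1-ze^y)}{1-z}=1-ze^{x+y}+f(x)f(y)\sum_{a\ge1}z^a.
\end{aligned}\tag{3.2}
$$

So the number of pairs $(t,h)$ in $\mathcal N$ is

$$(m!)^2\sum_{a=0}^n\frac{(n)_a}{(m)_a}\,[x^{m-a}y^{m-a}z^a]\;H(x,y,z)\bigl(f(x)f(y)\bigr)^{n-a}.$$

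Divide by $(m!\,[x^m]f(x)^n)^2$. The three terms at the end of (3.2) give the three terms of (3.1). For the middle one, differentiation of $f(x)^n$ shows that $[x^{m-1}]e^xf(x)^{n-1}=\frac mn[x^m]f(x)^n$. ∎

**Theorem 3.2.**

$$\mathrm P(\mathcal N)=\frac{(1-\rho)^2}{1-\sigma}+O(n^{-1}).$$

**Proof of Theorem 3.2.** By (1.3),

$$Q_a=f(\lambda)\rho^aR_a,\qquad R_a:=\frac{\mathrm P(S_{n-a+1}=r-1)}{\mathrm P(S_n=r)}.$$

As $\rho^2n/m=\sigma$, the $a$-th summand in (3.1) equals $f(\lambda)^2\sigma^a\theta_a$, where

$$\theta_a:=R_a^2\prod_{i=0}^{a-1}\left(1-\frac{ir}{n(m-i)}\right).$$

The product lies in $[0,1]$. Put $\theta_a=0$ for $a>n$. We claim that, for all $a\ge1$,

$$\theta_a=1+O(\delta_a),\qquad\delta_a:=\frac{1+\lambda^2a^2}{r}.$$

For $a>n/2$ this is immediate: $r=O(\delta_a)$, while $0\le\theta_a\le\mathrm P(S_n=r)^{-2}=O(r)$.

For $a\le n/2$ the product is $1-O(a^2r/n^2)=1-O(\delta_a)$. Also $\mathrm E[S_{n-a+1}]=r+O(\lambda a)$, so Lemma 1.1 gives

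$$R_a^2=\frac{n}{n-a+1}\bigl(1+O(\min\{1,\delta_a\})\bigr).$$

Since $a/n=O(\lambda a/r)=O(\delta_a)$, the claim follows.

Now $\sigma\le e^{-\lambda}$, so replacing every $\theta_a$ by 1 causes an error of order

$$\frac{\lambda^2}{r}\sum_{a\ge1}(1+\lambda^2a^2)e^{-\lambda a}=O(\lambda/r)=O(n^{-1}).$$

Finally $m/n=\sigma e^{2\lambda}$. By (3.2), what remains is

$$1-\sigma e^{2\lambda}+f(\lambda)^2\sum_{a\ge1}\sigma^a=H(\lambda,\lambda,\sigma)=\frac{(1-\rho)^2}{1-\sigma}.\qquad∎$$

The main term is $\Theta(r/n)$. So the errors $O(n^{-1})$ in Theorems 2.2 and 3.2 are relative errors $O(r^{-1})$. Together with (1.2) and (1.4), this proves the following.

**Corollary 3.3.**

$$s(m)=\frac{m!\,(m-1)!}{2\pi}\,\frac{f(\lambda)^{2n}}{\lambda^{2m}}\,\frac{1-\rho}{1-\sigma}\,\bigl(1+O(r^{-1})\bigr).\tag{3.3}$$

## 4. Removing the loops and the repeated arcs

The next identity is a directed, coefficientwise form of the classical substitution $w\mapsto\ln(1+w)$ relating multigraphs and graphs; see [6] for that setting. A different inclusion–exclusion for loops and multiple edges appears in [7].

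**Lemma 4.1.** *Let $c_j$ be the $j$-th elementary symmetric function of $n,n+1,\dots,n+m-1$. Then*

$$m!\,g(n,m)=\sum_{j=0}^{r}(-1)^jc_j\,s(m-j).\tag{4.1}$$

**Proof of Lemma 4.1.** For $0\le i\le\ell$, let $s_i(\ell)$ count the strongly connected sequences of $\ell$ arcs on $[n]$ whose first $i$ arcs are distinct and are not loops. Thus $s_0(\ell)=s(\ell)$ and $s_m(m)=m!\,g(n,m)$.

Let $i<\ell$. A sequence counted by $s_i(\ell)$ is missed by $s_{i+1}(\ell)$ exactly when its $(i+1)$-th arc is one of the $n$ loops or one of the $i$ earlier arcs. Deleting or inserting such an arc does not affect strong connectivity. Therefore

$$s_{i+1}(\ell)=s_i(\ell)-(n+i)\,s_i(\ell-1).$$

Iterating from $s_m(m)$ gives (4.1), since $s(\ell)=0$ for $\ell<n$. ∎

**Proof of the Main Theorem.** We have $c_1=m\bigl(n+\frac{m-1}2\bigr)$. Put

$$\eta:=\frac{c_1\lambda^2}{m^2}=\lambda(1-e^{-\lambda})+\frac{\lambda^2}2+O(m^{-1}).$$

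Let $\tau_j=c_js(m-j)/s(m)$ for $j\le r$, and $\tau_j=0$ for $j>r$. Below, $C$ denotes a constant that depends only on $K$ and may increase from line to line. We claim that

$$\tau_j=\frac{\eta^j}{j!}+O\left(\frac{C^j}{r\,j!}\right)\qquad(j\ge0).\tag{4.2}$$

Given this, (4.1) yields $m!\,g(n,m)/s(m)=e^{-\eta}+O(r^{-1})$. Since $\eta=O(1)$ and $n\operatorname{Var}[Y]=m(1-\rho)$, formula (1) then follows from (3.3).

To prove (4.2), make $j$ independent draws from $\{n,\dots,n+m-1\}$, choosing $i$ with probability $i/c_1\le2/m$. The draws are distinct with probability $j!\,c_j/c_1^j$. By the union bound,

$$1-\frac{j^2}m\le\frac{j!\,c_j}{c_1^j}\le1.\tag{4.3}$$

The case $j=0$ of (4.2) is trivial. Suppose $1\le j\le r/2$, so that (3.3) also applies to $s(m-j)$. For real $\mu\in[m-r/2,m]$, let $\lambda_\mu$ be defined like $\lambda$, with $\mu$ in place of $m$. Set

$$\Phi(\mu)=n\ln f(\lambda_\mu)-\mu\ln\lambda_\mu.$$

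The equation defining $\lambda_\mu$ gives $\Phi'(\mu)=-\ln\lambda_\mu$, and then $\Phi''(\mu)=O(1/r)$ by (1.1). Hence

$$\Phi(m-j)-\Phi(m)=j\ln\lambda+O(j^2/r).$$

The factor $(1-\rho)/(1-\sigma)$ is a smooth positive function of $\lambda\in[0,K]$, with value $1/3$ at $0$. So replacing $m$ by $m-j$ multiplies it by $e^{O(j/n)}$. The factor $m!\,(m-1)!$ is multiplied by $m^{-2j}e^{O(j^2/n)}$. Altogether,

$$\frac{s(m-j)}{s(m)}=\left(\frac\lambda m\right)^{2j}e^{O(j^2/r)}=\left(\frac\lambda m\right)^{2j}\bigl(1+O(C^j/r)\bigr),$$

where the last step uses $j^2/r\le j$. With (4.3), this gives (4.2).

Finally, suppose $j>r/2$. If $j\le r$, counting all pairs of surjections gives

$$s(m-j)\le\bigl((m-j)!\,f(\lambda)^n\lambda^{j-m}\bigr)^2.$$

By (3.3), (4.3) and $(m)_j\ge(m/e)^j$, it follows that $\tau_j=O\bigl(m(e^2\eta)^j/j!\bigr)$. This bound is trivial for $j>r$. As $m\eta=O(r)$ and $\eta=O(1)$, both $\tau_j$ and $\eta^j/j!$ are $O(rC^j/j!)$. Since $r<4j^2/r$, we obtain (4.2) with a larger $C$. This proves (1).

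For (2), expansion at $\lambda=0$ gives $\lambda=\frac{2r}n-\frac{2r^2}{3n^2}+O(r^3/n^3)$, whence

$$\frac{f(\lambda)^{2n}}{\lambda^{2m}}=\left(\frac{en}{2r}\right)^{2r}\exp\left(\frac{r^2}{3n}+O\left(\frac{r^3}{n^2}\right)\right).$$

The other explicit factors in (1) multiply to $\frac{m!}{6\pi n}\bigl(1+O(r/n)\bigr)$. When $r=O(n^{1/2})$, both $r/n$ and $r^3/n^2$ are $O(r^{-1})$. ∎
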